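\documentclass[11pt]{amsart}

\usepackage{amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ord}{\operatorname{ord}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{empt}[theorem]{}

\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity free orbifolds]{Multiplicity free Hamiltonian group actions on orbifolds and labelled polytopes}
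\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify compact multiplicity free Hamiltonian orbifolds for an arbitrary compact connected Lie group by the moment polytope, the principal isotropy group and one positive integer on each facet. We also show that every such orbifold is a symplectic quotient of a multiplicity free manifold by a torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to classify compact multiplicity free Hamiltonian orbifolds for an arbitrary compact connected Lie group $K$. The second is to produce all of them from manifolds by symplectic reduction.

Recall that a Hamiltonian $K$-space is \emph{multiplicity free} if each of its nonempty reduced spaces is a point. For a torus acting effectively these are the toric spaces, and Delzant \cite{De88} proved that a compact symplectic toric manifold is determined by its moment polytope. His theorem has been extended in two directions. One keeps the torus and enlarges the class of spaces. Lerman and Tolman \cite{LT} classified toric orbifolds by polytopes with a positive integer on each facet. Lerman and Malkin \cite{LM} then developed Hamiltonian actions and reduction for Deligne--Mumford (DM) stacks and built toric stacks as symplectic quotients; see also \cite{Sa,Ho}. The other direction keeps manifolds and allows any group. Here Delzant conjectured that the moment polytope and the principal isotropy group are complete invariants. Special cases were settled in \cite{Ig,De90,Wo}, and the conjecture was proved by Knop \cite{Kn11}, with a key algebraic step due to Losev \cite{Lo}.

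Reduction and cutting lead out of the class of manifolds, so one wants a theorem that contains both extensions. As far as we know, none has been available. We prove the following. An \emph{orbifold} means a DM stack over smooth manifolds whose generic inertia group is trivial.

\begin{theorem*}
Let $K$ be a compact connected Lie group.
\begin{enumerate}
\item A compact multiplicity free Hamiltonian $K$-orbifold is determined, up to an equivariant symplectomorphism preserving the moment map, by its moment polytope $P$, its principal isotropy group, and the orders $m_F$ of its inertia groups over the interiors of the facets $F$ of $P$.
\item Such data come from an orbifold if and only if at each vertex of $P$ they come from a spherical homogeneous vector bundle, in the sense of Definition~\ref{def:admissible}.
\item After $K$ is replaced by a finite cover, every such orbifold is the symplectic quotient of a multiplicity free $K\times A$-manifold by a torus $A$. Its inertia groups are abelian.
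\end{enumerate}
\end{theorem*}

The first statement reads like the theorem of Lerman and Tolman, but the labels play a different role. In the toric case they record the singularities of real codimension two. For nonabelian $K$ those singularities are not enough: the $SU(2)$-orbifolds $\C P^1\times\C P^1$ and $\C P(1,1,2)$ have none, and they have the same polytope and the same principal isotropy group. Moreover the coarse spaces of the local models are singular affine spherical varieties, and to distinguish such varieties one needs in general their spherical roots \cite[Theorem 1.2]{Lo}. The point of the theorem is that for orbifolds all of this is determined by one integer per facet, although the singularities may lie over faces of any codimension.

Here is how the argument is divided. In Section~\ref{sec:spherical} we introduce the algebraic local models and attach a labelled cone to each. We show that each model is a torus quotient of a smooth variety. This is a form of the Cox construction; compare \cite{Br07}.

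In Section~\ref{sec:unique} we prove that a model is determined by its labelled cone. For smooth varieties this is Knop's conjecture, proved in \cite{Lo}. We use Losev's theorem, and we borrow from its proof the induction by localization and the notion of a hidden divisor.

In Section~\ref{sec:local} we relate the models to Hamiltonian orbifolds. The corresponding results for manifolds are due to Brion \cite{Br87} and Sjamaar \cite{Sj}.

In Section~\ref{sec:global} we prove the classification. We attach a line bundle to each facet. The total space of the resulting torus bundle turns out to be a manifold, and its symplectic thickening has a moment polyhedron that can be read off from the labelled polytope. Knop's theorem then applies to the thickening. In this way both existence and uniqueness follow from a nonabelian version of the quotient construction of \cite{De88,LT,LM}.

In Section~\ref{sec:examples} we give examples and turn to DM stacks with arbitrary generic inertia. Their classification reduces to that of equivariant gerbes over the orbifolds of the theorem. We do not attempt a combinatorial description of the gerbes.

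\section{Spherical orbifolds}\label{sec:spherical}

\begin{empt}\textbf{Conventions.}\quad
We fix a maximal torus $T\subset K$, its character lattice $\fX\subset\ft^*$, and a Weyl chamber $\ft^*_+$ with simple roots $S$. Let $G$ be the complexification of $K$ and $B$ the corresponding Borel subgroup. For $a\in\ft^*_+$ let $K_a$ be the stabilizer of $a$. Its complexification $G_a$ is the Levi subgroup with simple roots $\{\alpha\in S\mid\alpha^\vee(a)=0\}$. We write $\fX(H)$ for the character group of a group $H$. Groups act on functions by $(gf)(x)=f(g^{-1}x)$.

We assume that $[K,K]$ is simply connected; Remark~\ref{rem:cover} shows that nothing is lost. The same then holds for every $K_a$. The ring $\C[G]$ is factorial, its units are scalar multiples of characters, and $\fX$ contains weights with any prescribed integer values on the simple coroots.
\end{empt}

\begin{empt}\textbf{Models.}\quad
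A \emph{$G$-model} is a triple $(H,\varphi,V)$. Here $H$ is a complex reductive group, possibly disconnected, $\varphi:H\to G$ is a homomorphism with finite kernel $\Gamma$, and $V$ is a finite dimensional $H$-module on which $\Gamma$ acts faithfully. The model presents a smooth algebraic DM stack
\[
X=G\times^HV:=[(G\times V)/H],\qquad h\cdot(g,v)=(g\varphi(h)^{-1},hv),
\]
on which $G$ acts from the left. The inertia group at $(g,v)$ is the stabilizer of $v$ in $\Gamma$. So $|\Gamma|$ is the largest order of an inertia group, and $X$ is a variety exactly when $\Gamma=1$. Two models are \emph{isomorphic} if there are compatible isomorphisms $H\to H'$ and $V\to V'$ carrying $\varphi$ to a $G$-conjugate of $\varphi'$.

The model is \emph{spherical} if $B\times H$ has a dense orbit in $G\times V$. Equivalently, $\C[X]=\C[G\times V]^H$ is a multiplicity free $G$-module. In this case the zero section is the only closed $G$-orbit, $H$ is the stabilizer of one of its points, and $V$ is the normal space. Thus a spherical model and its $G$-stack determine each other, and we denote both by $X$. In the rest of this section $X$ is spherical.
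\end{empt}

\begin{empt}\textbf{Divisors.}\quad
An \emph{eigenfunction} is a nonzero rational function on $G\times V$ that is an eigenvector of $B\times H$. It has a $B$-weight and an $H$-weight. By a \emph{divisor} of $X$ we mean a $B$-stable prime divisor, that is, a minimal nonempty $B\times H$-stable hypersurface in $G\times V$. The divisors form a finite set $\cD$.

Each $D\in\cD$ has a reduced equation $f_D$, unique up to a scalar and a character of $G$. It is an eigenfunction. Let $\omega_D$ be its $B$-weight, which is dominant, and $\chi_D$ its $H$-weight. For $\alpha\in S$ put
\[
n_{\alpha D}=\alpha^\vee(\omega_D)\ge0 .
\]
We say that $\alpha$ \emph{moves} $D$ if $n_{\alpha D}>0$. This happens exactly when $D$ is not stable under the minimal parabolic subgroup of $\alpha$. Up to a scalar, every eigenfunction is a character of $G$ times a Laurent monomial in the $f_D$.

The $B$-weights of the $H$-invariant eigenfunctions form the \emph{lattice} $\Lambda\subset\fX$ of $X$. For $\lambda\in\Lambda$ the eigenfunction $f_\lambda$ of weight $\lambda$ is unique up to a scalar, and we put $\rho_D(\lambda)=\ord_Df_\lambda$. The \emph{cone} of $X$ is
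\[
C=\{\lambda\in\Lambda\otimes\R\mid\rho_D(\lambda)\ge0\text{ for all }D\in\cD\}.
\]
The highest weights of $\C[X]$ form the \emph{weight monoid} $C\cap\Lambda$. The coarse space of $X$ is affine, so some regular $f_\lambda$ vanishes on all divisors. Hence $C$ spans $\Lambda\otimes\R$ and no $\rho_D$ is zero. Let $C_0=C\cap-C$ be the smallest face of $C$, and put $r=\dim C-\dim C_0$. Factoring $f_\lambda$ gives
\begin{equation}\label{eq:coroot}
\alpha^\vee|_\Lambda=\sum_{D\in\cD}n_{\alpha D}\,\rho_D\qquad(\alpha\in S)
\end{equation}
and the exact sequence
\begin{equation}\label{eq:class}
\Lambda\xrightarrow{(\rho_D)}\Z^{\cD}\xrightarrow{(\chi_D)}\fX(H)/\varphi^*\fX(G),
\end{equation}
in which the first map has rank $r$.

A divisor is \emph{vertical} if it is pulled back from $G/\varphi(H)$, and \emph{horizontal} otherwise. Since $\varphi(H)$ is reductive, Frobenius reciprocity gives:
\begin{equation}\label{eq:frob}
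\text{a character of $H$ trivial on $\Gamma$ is the $H$-weight of an eigenfunction in $\C[G]$.}
\end{equation}
The zeros of such an eigenfunction are vertical.
\end{empt}

\begin{lemma}\label{lem:horizontal}
Let $X$ be a spherical $G$-model.
\begin{enumerate}
\item The characters $\chi_D$ of the horizontal divisors have no common kernel on $\Gamma$. In particular $\Gamma$ is abelian.
\item If $D$ is horizontal, then $C\cap\ker\rho_D$ is a facet of $C$, and no other divisor $D'$ has $\rho_{D'}=0$ on this facet.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugate $\varphi$ so that $B\varphi(H)$ is open in $G$, and put $J=\varphi^{-1}(B)$. Then $B\varphi(H)\times V\cong(B\times H)\times^JV$. So $J$ has a dense orbit in $V$, and the polynomials $f_D(1,\cdot)$, with $D$ horizontal, are the reduced equations of the minimal $J$-stable hypersurfaces of $V$.

The identity component $J^0$ is solvable and also has a dense orbit in $V$. Hence an eigenvector of $J^0$ in $\C[V]$ is determined up to a scalar by its weight. Every character of $J^0$ has a positive multiple that is pulled back from $B$, and $\fX(J^0)$ is torsion free. So $J$ acts trivially on $\fX(J^0)$. It follows that each irreducible $J^0$-eigenvector is a $J$-eigenvector, and therefore a scalar multiple of some $f_D(1,\cdot)$.

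Suppose $\gamma\in\Gamma$ is killed by all horizontal $\chi_D$. Then $\gamma$ fixes the irreducible $J^0$-eigenvectors, hence all $J^0$-eigenvectors in $\C[V]$. As $\Gamma$ is finite and normal, $\gamma$ commutes with $J^0$. The sum of the nontrivial eigenspaces of $\gamma$ in $\C[V]$ is thus a $J^0$-module without eigenvectors. By the Lie--Kolchin theorem it is zero. So $\gamma$ acts trivially on $V$, and $\gamma=1$.

(2) Since $G/\varphi(H)$ is affine, there is $\lambda_0\in\Lambda$ with $\rho_{D'}(\lambda_0)>0$ for vertical $D'$ and $\rho_{D'}(\lambda_0)=0$ for horizontal $D'$. For horizontal $D'$, divide $f_{D'}^{|\Gamma|}$ by an eigenfunction in $\C[G]$ of the same $H$-weight, using \eqref{eq:frob}. This gives $\lambda_{D'}\in\Lambda$ on which $\rho_{D'}$ is positive and the other horizontal $\rho$'s vanish. Add a large multiple of $\lambda_0$ to the sum of the $\lambda_{D'}$ over the horizontal $D'\ne D$. At the resulting point $\rho_D$ vanishes and all other $\rho$'s are positive.
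\end{proof}

\begin{empt}\label{frames}\textbf{Frames.}\quad
A \emph{frame} of $X$ is a tuple $f=(f_1,\dots,f_s)$ of eigenfunctions whose $H$-weights $\chi_1,\dots,\chi_s$ have no common kernel on $\Gamma$. By Lemma~\ref{lem:horizontal} the tuple of all $f_D$ is a frame. We call
\[
\chi=(\chi_1,\dots,\chi_s):H\to A_\C:=(\C^\times)^s
\]
the \emph{character} of the frame. The map $(\varphi,\chi)$ embeds $H$ in $G\times A_\C$. So
\[
N_f=(G\times A_\C)\times^HV
\]
is a smooth affine spherical $G\times A_\C$-\emph{variety}, and $X=[N_f/A_\C]$. Its divisors are the preimages of those of $X$.

The functions on $N_f$ of $A_\C$-weight $n\in\Z^s$ are the functions on $G\times V$ of $H$-weight $\sum n_i\chi_i$. The eigenfunctions among them are the products $f_\lambda\prod f_i^{n_i}$ with $\lambda\in\Lambda$. So if $\omega_i$ is the $B$-weight of $f_i$, the lattice and the cone of $N_f$ are
\begin{equation}\label{eq:tilde}
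\begin{aligned}
\widetilde\Lambda&=\Bigl\{\bigl(\lambda+\textstyle\sum n_i\omega_i,\,n\bigr)\Bigm|\lambda\in\Lambda,\ n\in\Z^s\Bigr\},\\
\widetilde C&=\Bigl\{\bigl(\lambda+\textstyle\sum t_i\omega_i,\,t\bigr)\Bigm|\lambda\in\Lambda\otimes\R,\ t\in\R^s,\ \rho_D(\lambda)+\sum t_i\ord_Df_i\ge0\text{ for all }D\Bigr\}.
\end{aligned}
\end{equation}
\end{empt}

\begin{empt}\textbf{Facts about spherical varieties.}\quad
Let $N$ be a smooth affine spherical variety. By Luna's slice theorem it is a model with $\Gamma=1$ \cite[Corollary 2.2]{KVS}. We use three known results.
\begin{itemize}
\item[(S1)] (Losev \cite[Theorem 1.3]{Lo}.) The variety $N$ is determined up to equivariant isomorphism by its weight monoid.
\item[(S2)] (Luna \cite{Lu97,Lu01}; see \cite[Section 3]{Lo}.) A simple root $\alpha$ moves at most two divisors. If it moves two, then $\alpha\in\Lambda$, these two divisors have $\rho_D(\alpha)=1$, and all others have $\rho_D(\alpha)\le0$.
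\item[(S3)] (Local structure theorem \cite[Theorem 2.3]{Kn94}; see \cite[Section 5]{Lo}.) Let $\lambda$ be in the weight monoid and let $R$ be the unipotent radical of $G_\lambda B$. There is a smooth affine spherical $G_\lambda$-subvariety $N'\subset N$ such that $R\times N'\to\{f_\lambda\ne0\}$ is an isomorphism. Restriction to $N'$ identifies the eigenfunctions of $N$ with those of $N'$. The divisors of $N'$ are the traces of the divisors of $N$ with $\rho_D(\lambda)=0$.
\end{itemize}
Applying (S2) to $N_f$ shows that it holds for every spherical model $X$. Evaluating \eqref{eq:coroot} at $\alpha$ shows that $n_{\alpha D}=1$ for both divisors moved by $\alpha$ in (S2).
\end{empt}

\begin{empt}\label{localization}\textbf{Localization and labels.}\quad
Let $E$ be a face of $C$, and let $\lambda\in\Lambda$ lie in its relative interior. The group $G_E:=G_\lambda$ and the open substack $\{f_\lambda\ne0\}$ of $X$ depend only on $E$. Choose a frame $f$ and apply (S3) to $N_f$ and the weight $(\lambda,0)$. We obtain a variety $N'=(G_E\times A_\C)\times^{H'}V'$.

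The torus $A_\C$ acts faithfully and with finite stabilizers on $N_f$, hence on $N'$. So $H'\to G_E$ has a finite kernel that acts faithfully on $V'$. Therefore
\[
X(E):=[N'/A_\C]=G_E\times^{H'}V'
\]
is a spherical $G_E$-model, the \emph{localization} of $X$ at $E$. It is the quotient of $\{f_\lambda\ne0\}\cong R\times X(E)$ by $R$. So it does not depend on the frame, and localization is transitive. By (S3) it has the following properties.
\begin{itemize}
\item Its lattice is $\Lambda$ and its cone is $C+\R E$.
\item Its divisors are the $D\in\cD$ with $\rho_D|_E=0$. They have the same $\rho_D$, and the same $n_{\alpha D}$ for the simple roots $\alpha$ of $G_E$.
\item A frame $f$ of $X$ induces a frame $f'$ of $X(E)$, with the same $B$-weights and the same orders along these divisors, and $N'=N_{f'}$.
\end{itemize}
The claim about $n_{\alpha D}$ follows by using a frame that contains $f_D$.

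The \emph{label} $m_F$ of a facet $F$ of $C$ is the order of the group $\Gamma$ of the model $X(F)$. Equivalently, it is the largest order of an inertia group on $\{f_\lambda\ne0\}$, for $\lambda$ in the relative interior of $F$. We call $(C,\Lambda,m)$ the \emph{labelled cone} of $X$. The facets of the cone of $X(E)$ correspond to the facets of $C$ containing $E$, and they carry the same labels.
\end{empt}

\section{Uniqueness of spherical orbifolds}\label{sec:unique}

We now show that a spherical model is determined by its labelled cone. The first lemma reduces this to a comparison of divisors.

\begin{lemma}\label{lem:match}
Let $X$ and $X'$ be spherical $G$-models with the same lattice. If there is a bijection $\cD\to\cD'$ preserving $\rho_D$ and all $n_{\alpha D}$, then $X\cong X'$.
\end{lemma}

\begin{proof}
After multiplying by characters of $G$, we may assume that the equations of corresponding divisors have the same $B$-weights. These equations form frames $f$ and $f'$. By \eqref{eq:tilde} the varieties $N_f$ and $N_{f'}$ have the same weight monoid. They are isomorphic by (S1). Now divide by $A_\C$.
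\end{proof}

\begin{empt}\textbf{Hidden divisors.}\quad
Call a linear function on $\Lambda\otimes\R$ \emph{hidden} if it is positive on $C\setminus C_0$. Following Losev, call a divisor $D$ hidden if $\rho_D$ is. Such a divisor is not seen by any localization $X(E)$ with $E\ne C_0$. The next lemma is an orbifold counterpart of the description of hidden divisors of smooth varieties in \cite[Section 6]{Lo}.
\end{empt}

\begin{lemma}\label{lem:hidden}
Let $X$ be a spherical $G$-model with $r\ge2$, and let $D$ be a hidden divisor.
\begin{enumerate}
\item There are exactly $r$ other divisors. They are not hidden, and their $\rho$'s are linearly independent.
\item Exactly one simple root $\alpha$ moves $D$. Some divisor $D^*\ne D$ is moved by a simple root.
\item Let $L$ be the Levi subgroup with simple roots $S\setminus\{\alpha\}$, and let $\fu$ be the sum of the negative root spaces not in $L$. After a conjugation we have $\varphi(H)\subset L$, and $L\times^H(\fu\oplus V)$ is a spherical $L$-model with the same labelled cone as $X$.
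\end{enumerate}
\end{lemma}

\begin{proof}
The cone dual to $C$ is strictly convex of dimension $r\ge2$, and it is generated by the $\rho$'s. Hidden functions lie in its relative interior. So it is already generated by the non-hidden divisors. There are at least $r$ of these, and $|\cD|\ge r+1$.

Let $\mathfrak z$ be the space of rational cocharacters $\nu$ of the center of $H$ such that $\varphi\circ\nu$ lies in $[G,G]$. It is dual to $(\fX(H)/\varphi^*\fX(G))\otimes\Q$. By \eqref{eq:class},
\begin{equation}\label{eq:z}
\dim\mathfrak z\ge|\cD|-r\ge1 .
\end{equation}

Take any nonzero integral $\nu\in\mathfrak z$. Then $\varphi\circ\nu$ is not central in $G$. Conjugate $\varphi$ so that $\varphi\circ\nu$ is a dominant cocharacter of the maximal torus, and choose $\alpha\in S$ that is positive on it. The fundamental weight $\varpi_\alpha$ is then positive on it as well. The group $\varphi(H)$ centralizes $\varphi\circ\nu$, so it lies in the Levi subgroup $L$ with simple roots $S\setminus\{\alpha\}$.

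Let $Q^\pm$ be the two maximal parabolic subgroups with Levi subgroup $L$. We have maps
\[
X\to G/L\to G/Q^\pm .
\]
Each of $G/Q^\pm$ has a unique $B$-stable prime divisor. Its preimage $D^\pm$ in $X$ is prime, because the fibre $Q^\pm\times^HV$ is irreducible. The divisors $D^\pm$ are the zero sets of matrix coefficients $g^\pm\in\C[G]$ of the representation with highest weight $\varpi_\alpha$ and of its dual. Under right translation by $L$ these functions have the opposite weights $\pm\varpi_\alpha$. So $g^+g^-$ is an eigenfunction in $\C[X]$ that is not invertible. Its weight lies in $C\setminus C_0$, and hence it vanishes on $D$. Therefore $D$ is one of $D^\pm$, and $\langle\chi_D,\nu\rangle\ne0$.

Since $\nu$ was an arbitrary nonzero integral element of $\mathfrak z$, we conclude that $\dim\mathfrak z=1$. Now \eqref{eq:z} gives $|\cD|=r+1$, which proves (1).

The divisors $D^\pm$ are distinct, because their $H$-weights take values of opposite signs on $\nu$. Each is pulled back from the flag variety of a maximal parabolic subgroup, so each is moved by exactly one simple root. This proves (2), with $D^*$ the one of $D^\pm$ that is not $D$.

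Conjugating by the longest element of the Weyl group and renaming $\alpha$ if necessary, we may assume that $D$ is pulled back from $G/Q$ with $Q=L\exp\fu$. Then $\alpha$ is the root that moves $D$. Let $R$ be the unipotent radical of $LB$. The complement of $D$ is the preimage of the open $R$-orbit in $G/Q$. Thus
\[
X\setminus D\cong R\times(Q\times^HV)\cong R\times Y,\qquad Y=L\times^H(\fu\oplus V).
\]
So $Y$ is spherical with lattice $\Lambda$, and its divisors are those of $\cD\setminus\{D\}$, with the same $\rho$'s. These already define the cone $C$.

Finally let $\lambda$ lie in the relative interior of a facet. Then $\lambda\notin C_0$ because $r\ge2$, so $f_\lambda$ vanishes on $D$. Hence the locus $\{f_\lambda\ne0\}$ in $X$ is the product of $R$ with the same locus in $Y$, and the labels agree.
\end{proof}

\begin{theorem}\label{thm:local}
Two spherical $G$-models $X$ and $X'$ with the same labelled cone are isomorphic.
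\end{theorem}

\begin{proof}
We use induction on $\dim G+r$. If $r=0$ there are no divisors, and Lemma~\ref{lem:match} applies.

Suppose $r=1$. The only facet is $C_0$, and $X(C_0)=X$. So its label is $m=|\Gamma|=|\Gamma'|$. If $m=1$, both models are varieties and (S1) applies.

If $m>1$, then $X$ has a horizontal divisor $D$ by Lemma~\ref{lem:horizontal}(1). Every $\rho$ vanishes on $C_0$, so $\cD=\{D\}$ by Lemma~\ref{lem:horizontal}(2). Hence $\chi_D$ is faithful on $\Gamma$, and $k\chi_D$ is trivial on $\Gamma$ exactly when $m$ divides $k$. In that case \eqref{eq:frob} gives an eigenfunction in $\C[G]$ of $H$-weight $k\chi_D$. It has no zeros, since there are no vertical divisors. So it is a multiple of a character of $G$. Now \eqref{eq:class} shows that $\rho_D(\Lambda)=m\Z$. Thus the labelled cone determines $\rho_D$, and \eqref{eq:coroot} determines the $n_{\alpha D}$. The same holds for $X'$, and Lemma~\ref{lem:match} applies.

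Now let $r\ge2$. By induction,
\begin{equation}\label{eq:induct}
X(E)\cong X'(E)\qquad\text{for every face }E\ne C_0 .
\end{equation}
For each nonzero $u$ in the dual cone that is not hidden, apply \eqref{eq:induct} to $E=C\cap\ker u$ and consider the divisors with $\rho_D=u$. Taking all such $u$ together, we get a bijection $\iota$ between the non-hidden divisors of $X$ and those of $X'$. It preserves $\rho_D$. It also preserves $n_{\alpha D}$ whenever $\alpha^\vee$ vanishes on $C\cap\ker\rho_D$.

\smallskip
\emph{Case 1: neither model has a hidden divisor.} We claim that a simple root $\alpha$ moves two divisors of $X$ if and only if it moves two divisors of $X'$. If $\alpha^\vee$ is hidden, it is not a multiple of a single $\rho_D$. By \eqref{eq:coroot} and (S2), $\alpha$ then moves two divisors in both models. Otherwise $\alpha^\vee$ vanishes on a face $E\ne C_0$. By \eqref{eq:coroot} all divisors moved by $\alpha$ survive in the localization at $E$, and the claim follows from \eqref{eq:induct}.

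If $\alpha$ moves two divisors, then by (S2) we have $n_{\alpha D}=1$ when $\rho_D(\alpha)>0$ and $n_{\alpha D}=0$ otherwise. So $\iota$ preserves these numbers. If $\alpha$ moves at most one divisor, and it moves $D$ or $\iota D$, then $\alpha^\vee|_\Lambda$ is a multiple of $\rho_D$. So $n_{\alpha D}=n_{\alpha,\iota D}$ in this case too. Lemma~\ref{lem:match} gives $X\cong X'$.

\smallskip
\emph{Case 2: one of the models, say $X$, has a hidden divisor $D$.} Let $\alpha$ be the simple root that moves it. By \eqref{eq:coroot}, $\alpha^\vee$ is hidden. We claim that $\alpha$ moves a hidden divisor of $X'$.

Suppose not. Then $\alpha$ moves two non-hidden divisors $\iota D_1$ and $\iota D_2$ of $X'$. By (S2),
\[
\alpha\in\Lambda,\qquad\rho_{D_1}(\alpha)=\rho_{D_2}(\alpha)=1,\qquad\rho_{D_1}+\rho_{D_2}=\alpha^\vee|_\Lambda .
\]
By Lemma~\ref{lem:hidden}(1) the cone $C/C_0$ is simplicial, and $\rho_{D_1},\rho_{D_2}$ define two of its $r$ facets. Their sum is hidden, so $r=2$ and $\cD=\{D,D_1,D_2\}$.

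If $\alpha$ moved two divisors of $X$, then (S2) would give $\rho_D(\alpha)=1$. Three of the $\rho$'s would then be positive on $\alpha$, contrary to (S2). So $\alpha$ moves only $D$, and \eqref{eq:coroot} gives $n_{\alpha D}\rho_D(\alpha)=2$. Thus all three $\rho$'s of $X$ are positive on $\alpha$. By Lemma~\ref{lem:hidden}(2), some simple root $\beta$ moves a divisor $D^*\ne D$. Then $\beta\ne\alpha$, while \eqref{eq:coroot} gives $\beta^\vee(\alpha)>0$. This is impossible for distinct simple roots, and the claim is proved.

So Lemma~\ref{lem:hidden}(3) applies to $X$ and $X'$ with the same $L$ and $\fu$. Since $\dim L<\dim G$, induction gives
\[
L\times^H(\fu\oplus V)\cong L\times^{H'}(\fu\oplus V').
\]
After a conjugation in $L$, which does not change the isomorphism class of the $L$-module $\fu$, we may assume that $H=H'$, $\varphi=\varphi'$ and $\fu\oplus V\cong\fu\oplus V'$. As $H$ is reductive, $V\cong V'$. Hence $X\cong X'$.
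\end{proof}

\section{Local structure of multiplicity free orbifolds}\label{sec:local}

\begin{empt}\label{invariants}\textbf{The invariants.}\quad
We use the notions of symplectic form, Hamiltonian action and reduction for DM stacks from \cite{LM}. Our sign conventions for moment maps and weights are those of \cite{Kn11}.

Let $M$ be a compact connected Hamiltonian $K$-orbifold with moment map $\mu$. Let $\psi(x)$ be the point of $\ft^*_+$ on the coadjoint orbit of $\mu(x)$. The image $P=\psi(M)$ is a convex polytope \cite{LMTW}. We call $M$ \emph{multiplicity free} if each nonempty fibre of $\psi$ is a single orbit. Then $\psi$ identifies the orbit space with $P$. So the sets $\psi^{-1}(U)$ form a basis of neighborhoods of each orbit.

Choose a point $x$ of the coarse space with $\mu(x)$ in the relative interior of $P$. Let $\Lambda\subset\fX$ be the annihilator of its stabilizer $T_x$ in $T$. The principal isotropy group is $T_x\cdot[K_{\mu(x)},K_{\mu(x)}]$ (see \cite{LMTW}). So once $P$ is known, this group and $\Lambda$ determine each other. For a facet $F$ of $P$, let $m_F$ be the order of the inertia group at a point over the relative interior of $F$. Proposition~\ref{prop:dictionary} shows that $\Lambda$ and $m_F$ do not depend on the points chosen.
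\end{empt}

\begin{definition}\label{def:admissible}
A \emph{labelled polytope} is a triple $\Delta=(P,\Lambda,m)$. Here $P\subset\ft^*_+$ is a convex polytope, $\Lambda\subset\fX$ is a subgroup spanning the linear space parallel to $P$, and $m$ assigns a positive integer to each facet. For $a\in P$, let $\Delta_a$ consist of the cone spanned by $P-a$, the lattice $\Lambda$, and the labels of the facets through $a$. We call $\Delta$ \emph{admissible} if, for each vertex $v$ of $P$, the triple $\Delta_v$ is the labelled cone of a spherical $G_v$-model.
\end{definition}

\begin{remark}\label{rem:cover}
An arbitrary compact connected group $K$ has a finite cover $K'$ with $[K',K']$ simply connected. A multiplicity free $K$-orbifold is a multiplicity free $K'$-orbifold whose lattice consists of characters of $T$. Conversely, suppose the lattice of a multiplicity free $K'$-orbifold has this property. The kernel of $K'\to K$ is central and fixes a generic point, so it acts trivially on the coarse space. Since the generic inertia is trivial, the action descends uniquely to $K$. For general $K$ we therefore define admissibility by means of $K'$, and the classification for $K$ follows from that for $K'$.
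\end{remark}

\begin{empt}\textbf{Local models.}\quad
Let $x$ be a point of a Hamiltonian $K$-orbifold with $\mu(x)=a\in\ft^*_+$. The isotropy group $H_c$ of $x$ in the quotient stack by $K$ is compact. It comes with a homomorphism $\varphi:H_c\to K_a$, whose kernel $\Gamma$ is the inertia group of $x$.

Let $V$ be the symplectic slice at $x$, with a compatible invariant complex structure. The group $\Gamma$ acts faithfully on the tangent space at $x$. It acts trivially on the tangent space of the orbit and on its dual. So it acts faithfully on $V$. If $H$ is the complexification of $H_c$, we get a $G_a$-model
\[
X_a=G_a\times^HV,
\]
the \emph{local model} at $x$.

By the cross-section theorem and the local normal form for orbifolds (see \cite[Section 3]{LMTW} and \cite[Section 3]{LT}), a neighborhood of $Kx$ is isomorphic to a neighborhood of the zero section in
\begin{equation}\label{eq:normal}
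K\times^{H_c}(\mathfrak h_c^0\oplus V),\qquad\mu[k,\eta,v]=k\cdot\bigl(a+\eta+\mu_V(v)\bigr).
\end{equation}
Here $\mathfrak h_c^0\subset\mathfrak k_a^*$ is the annihilator of $\mathfrak h_c$, and $\mu_V$ is the quadratic moment map of $V$, with values in an invariant complement of $\mathfrak h_c^0$.
\end{empt}

\begin{empt}\textbf{Facts about multiplicity free manifolds.}\quad
A connected Hamiltonian manifold $N$, possibly noncompact, is \emph{convex multiplicity free} if $\psi(N)$ is convex, the map $\psi:N\to\psi(N)$ is proper, and its fibres are orbits. Its lattice is defined as in \ref{invariants}, and does not depend on the point chosen. We use two known results.
\begin{itemize}
\item[(M1)] (Brion \cite{Br87}, Sjamaar \cite{Sj}; see \cite[Section 2]{Kn11}.) Suppose the local model at a point $x$ of a Hamiltonian manifold is spherical, with cone $C$ and lattice $\Lambda$. Then the orbit of $x$ has arbitrarily small convex multiplicity free neighborhoods, with lattice $\Lambda$, whose images under $\psi$ are neighborhoods of $\mu(x)$ in $\mu(x)+C$. Conversely, all local models of a convex multiplicity free manifold are spherical.
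\item[(M2)] (Knop \cite[Theorems 10.2 and 11.2]{Kn11}.) Let $P\subset\ft^*_+$ be convex and locally polyhedral, and let $\Lambda\subset\fX$ be a subgroup. Suppose that for each $a\in P$ there is a smooth affine spherical $G_a$-variety with lattice $\Lambda$ whose cone is spanned by $P-a$. Then there is a convex multiplicity free manifold with image $P$ and lattice $\Lambda$, and it is unique up to isomorphism.
\end{itemize}
\end{empt}

\begin{lemma}\label{lem:spherical}
The local models of a compact multiplicity free orbifold are spherical.
\end{lemma}

\begin{proof}
The argument for manifolds does not use the injectivity of $\varphi$, and we recall it. Consider $K_a\times^{H_c}(\mathfrak h_c^0\oplus V)$ with the moment map $k(\eta+\mu_V(v))$. This map is homogeneous for the scaling $(\eta,v)\mapsto(s^2\eta,sv)$. By \eqref{eq:normal}, near the zero section its invariant version separates orbits. So its zero fibre is the zero section, and by homogeneity it is proper. Scaling again, we see that every reduced space is empty or a point.

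The reduced space at a dominant weight $\lambda$ of $G_a$ is the symplectic quotient by $H_c$ of the product of $V$ with the coadjoint orbit of $\lambda$, taken with the opposite form. By the Kempf--Ness theorem it is homeomorphic to
\[
\operatorname{Proj}\bigoplus_{k\ge0}\operatorname{Hom}_{G_a}\bigl(V_{k\lambda},\C[X_a]\bigr),
\]
where $V_{k\lambda}$ is the simple module of highest weight $k\lambda$. The graded ring is a domain. If $V_\lambda$ occurred twice in $\C[X_a]$, the ratio of two independent elements of degree one would be a nonconstant rational function on a point. So $\C[X_a]$ is multiplicity free.
\end{proof}

\begin{empt}\label{thickening}\textbf{Thickening a torus bundle.}\quad
Let $A=U(1)^s$, and let $Z$ be a $K$-equivariant principal $A$-bundle over an invariant open subset of $M$. The isotropy group in $K\times A$ of a point $z$ over $x$ is identified with $H_c$, and maps to $K\times A$ by $(\varphi,\chi)$ for a homomorphism $\chi:H_c\to A$. We call $\chi$ the \emph{character} of $Z$ at $x$. By \eqref{eq:normal}, every homomorphism $\chi$ is the character of a bundle near $Kx$, and it determines the bundle up to isomorphism near $Kx$. The total space $Z$ is a manifold exactly when all its characters are injective on the inertia groups.

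Assume this is the case, and choose a $K$-invariant connection form $\theta$ on $Z$. On $Z\times\R^s$, with coordinate $t$ on the second factor, consider the minimal coupling form $\omega-d\langle t,\theta\rangle$. It is symplectic near $Z\times\{0\}$. The action of $K\times A$ is Hamiltonian, with a moment map that equals $(\mu,0)$ on $Z\times\{0\}$ and has second component $t$. The reduction by $A$ at $0$ is the base of $Z$. We call this Hamiltonian manifold the \emph{thickening} of $Z$.

The symplectic slice of the thickening at $(z,0)$ is the symplectic slice $V$ at $x$. So its local model there is $(G_a\times A_\C)\times^HV$. If $\chi$ is the character of a frame $f$ of $X_a$, this is the variety $N_f$.
\end{empt}

\begin{proposition}\label{prop:dictionary}
Let $M$ be a compact multiplicity free orbifold and $a\in P$. Let $C$ be the cone of $X_a$ and $f$ a frame of $X_a$. Let $Z$ be a bundle near $\psi^{-1}(a)$ with the character of $f$. Then $a$ has a neighborhood $U$ in $P$ with the following properties.
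\begin{enumerate}
\item The set $U$ is a neighborhood of $a$ in $a+C$. If $\mu(x')\in U$ lies in the relative interior of $P$, the annihilator of $T_{x'}$ is the lattice of $X_a$.
\item Let $b\in U$, and let $E$ be the face of $C$ with $b-a$ in its relative interior. There is an isomorphism $X_b\cong X_a(E)$ under which the character of $Z$ over $b$ is the character of the frame induced by $f$.
\end{enumerate}
Consequently $M$ has a well defined labelled polytope $\Delta$, the model $X_a$ has labelled cone $\Delta_a$, and $\Delta$ is admissible.
\end{proposition}

\begin{proof}
Apply (M1) to the thickening of $Z$. Near $(a,0)$ its moment image is $(a,0)+\widetilde C$ and its lattice is $\widetilde\Lambda$, both given by \eqref{eq:tilde}. The slice $t=0$ of $\widetilde C$ is $C$. This gives the first assertion of (1).

If $\mu(x')$ is in the relative interior of $P$, all $\rho_D$ are positive at $\mu(x')-a$. So $(\mu(x')-a,0)$ is in the relative interior of $\widetilde C$. The stabilizer in $T\times A$ of a point of $Z$ over $x'$ is therefore the annihilator of $\widetilde\Lambda$. Its projection to $T$ is $T_{x'}$. Hence the annihilator of $T_{x'}$ is $\widetilde\Lambda\cap(\fX\times0)$, which is the lattice of $X_a$.

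For $b$ near $a$ we have $G_b=(G_a)_E$. Let $(H_b,\varphi_b,V_b)$ be the model $X_b$. The local model of the thickening at $(b,0)$ is $(G_b\times A_\C)\times^{H_b}V_b$, formed with the character of $Z$ over $b$. By (M1) it is a smooth affine spherical variety with lattice $\widetilde\Lambda$, and its cone is the tangent cone of $\widetilde C$ at $(b-a,0)$. The variety $N_{f'}$ of \ref{localization}, for the induced frame $f'$ of $X_a(E)$, has the same lattice and the same cone. By (S1) the two varieties are isomorphic. This is (2).

By (1), the annihilator of $T_{x'}$ is locally constant on the relative interior of $P$, hence constant. Now take $b$ in the relative interior of a facet through $a$. By (2), the order of the inertia group over $b$ is the corresponding label of $X_a$. Letting $a$ itself lie in the relative interior of the facet, we see that this order is locally constant there, hence constant.
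\end{proof}

\section{Classification of multiplicity free orbifolds}\label{sec:global}

In this section $\Delta=(P,\Lambda,m)$ is an admissible labelled polytope, $\cF$ is the set of facets of $P$, and $A=U(1)^{\cF}$. We first build from $\Delta$ the invariants of a multiplicity free $K\times A$-manifold.

\begin{empt}\textbf{The models of a labelled polytope.}\quad
The group $G_a$ and the triple $\Delta_a$ depend only on the face $E$ of $P$ with $a$ in its relative interior. We denote them by $G_E$ and $\Delta_E$. Localizing a model at a vertex of $E$ gives a spherical $G_E$-model $X_E$ with labelled cone $\Delta_E$. By Theorem~\ref{thm:local} it is unique up to isomorphism. Identifying the faces of $P$ that contain $E$ with the faces of the cone of $X_E$, we therefore have
\begin{equation}\label{eq:compatible}
X_{E'}\cong X_E(E')\qquad\text{for }E\subset E'.
\end{equation}

A divisor $D$ of $X_E$ defines an affine function on the affine span of $P$,
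\[
\ell_D(x)=\rho_D(x-a)\qquad(a\in E).
\]
It is nonnegative on $P$ and zero on $E$. We say that $D$ \emph{lies over} the facet $F$ if $P\cap\{\ell_D=0\}=F$. Several divisors may lie over one facet, and a divisor need not lie over any.

By \eqref{eq:compatible}, the divisors of $X_{E'}$ correspond to the divisors of $X_E$ with $\ell_D|_{E'}=0$. The correspondence preserves $\ell_D$, and it preserves $n_{\alpha D}$ for the simple roots of $G_{E'}$.
\end{empt}

\begin{empt}\label{facetframe}\textbf{The facet frames.}\quad
Let $F\in\cF$ and $\alpha\in S$. If the face $P_\alpha=P\cap\ker\alpha^\vee$ is nonempty, let $n_{\alpha F}$ be the sum of the $n_{\alpha D}$ over the divisors of $X_{P_\alpha}$ that lie over $F$. Otherwise put $n_{\alpha F}=0$. Choose once and for all a weight $\omega_F\in\fX$ with $\alpha^\vee(\omega_F)=n_{\alpha F}$ for all $\alpha\in S$.

Let $E$ be a face and $\alpha$ a simple root of $G_E$, so that $E\subset P_\alpha$. By \eqref{eq:coroot}, every divisor of $X_E$ moved by $\alpha$ has $\ell_D=0$ on $P_\alpha$, and so it survives in $X_{P_\alpha}$. Hence $n_{\alpha F}$ is also the sum of the $n_{\alpha D}$ over the divisors of $X_E$ that lie over $F$. It follows that the product of the equations of these divisors has $B$-weight $\omega_F$ up to a character of $G_E$.

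So $X_E$ has an eigenfunction $f_F$, unique up to a scalar, such that
\begin{itemize}
\item its $B$-weight is $\omega_F$, and
\item it has order one along the divisors that lie over $F$, and order zero along all others.
\end{itemize}
By Lemma~\ref{lem:horizontal}(2), each horizontal divisor is the only divisor over some facet. By Lemma~\ref{lem:horizontal}(1), the tuple $(f_F)_{F\in\cF}$ is therefore a frame. We call it the \emph{facet frame} of $X_E$, and we write $N_E$ for the associated smooth $G_E\times A_\C$-variety.

The two properties above characterize the facet frame. So it is preserved by every isomorphism of models, and it induces the facet frame on every localization.
\end{empt}

\begin{empt}\textbf{The thickened polytope.}\quad
For $t\in\R^{\cF}$ and a divisor $D$ of some $X_E$, put $t_D=t_F$ if $D$ lies over $F$, and $t_D=0$ if $D$ lies over no facet. Let $x$ range over the affine span of $P$, and define
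\begin{align*}
\widetilde P&=\Bigl\{\bigl(x+\textstyle\sum t_F\omega_F,\,t\bigr)\Bigm|\ell_D(x)+t_D\ge0\text{ for all faces $E$ and divisors $D$ of $X_E$}\Bigr\},\\
\widetilde\Lambda&=\Bigl\{\bigl(\lambda+\textstyle\sum n_F\omega_F,\,n\bigr)\Bigm|\lambda\in\Lambda,\ n\in\Z^{\cF}\Bigr\}.
\end{align*}
The set $\widetilde P$ is a convex polyhedron whose slice at $t=0$ is $P$. Put $\widetilde P_\varepsilon=\widetilde P\cap\{|t|<\varepsilon\}$. Since $P$ is compact, $\widetilde P_\varepsilon$ lies in any given neighborhood of $P\times\{0\}$ when $\varepsilon$ is small.
\end{empt}

\begin{lemma}\label{lem:thick}
If $a$ is in the relative interior of a face $E$, then $N_E$ has lattice $\widetilde\Lambda$, and its cone is the tangent cone of $\widetilde P$ at $(a,0)$. For small $\varepsilon$ the pair $(\widetilde P_\varepsilon,\widetilde\Lambda)$ satisfies the hypotheses of \textup{(M2)} for the group $K\times A$.
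\end{lemma}

\begin{proof}
The inequalities coming from the divisors of $X_E$ are equalities at $(a,0)$. Conversely, suppose the inequality of a divisor $D$ of some $X_{E_1}$ is an equality at $(a,0)$. Then the face $E'=P\cap\{\ell_D=0\}$ contains both $E_1$ and $E$. Using \eqref{eq:compatible} twice, we find that $D$ corresponds to a divisor of $X_{E'}$ and then to a divisor of $X_E$, with the same $\ell_D$ and $t_D$. So the tangent cone at $(a,0)$ is cut out by the inequalities of $X_E$. By \eqref{eq:tilde} it is the cone of $N_E$, and the lattice of $N_E$ is $\widetilde\Lambda$.

This cone is dominant for $G_E$, and the remaining simple coroots are positive at $a$. So near $(a,0)$ the set $\widetilde P$ lies in the Weyl chamber $\ft^*_+\times\R^{\cF}$. At a nearby point of $\widetilde P$, the complexified stabilizer and the tangent cone are the group and the cone of a localization of $N_E$. This localization is a smooth affine spherical variety with lattice $\widetilde\Lambda$. For small $\varepsilon$ every point of $\widetilde P_\varepsilon$ is of this kind.
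\end{proof}

For small $\varepsilon$, let $N_{\Delta,\varepsilon}$ be the convex multiplicity free $K\times A$-manifold with image $\widetilde P_\varepsilon$ and lattice $\widetilde\Lambda$ given by (M2). We can now prove the theorem of the introduction.

\begin{theorem}[classification]\label{thm:main}
The map that sends an orbifold to its labelled polytope is a bijection from isomorphism classes of compact multiplicity free Hamiltonian $K$-orbifolds to admissible labelled polytopes. The orbifold with labelled polytope $\Delta$ is the symplectic quotient
\[
M_\Delta=N_{\Delta,\varepsilon}/\!\!/_{0}\,A
\]
for any sufficiently small $\varepsilon$. All its inertia groups are abelian.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dictionary}, the labelled polytope of a compact multiplicity free orbifold is admissible. Its inertia groups are abelian by Lemmas~\ref{lem:spherical} and~\ref{lem:horizontal}. Fix an admissible $\Delta$.

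\smallskip
\emph{Existence.} Let $Z\subset N_{\Delta,\varepsilon}$ be the zero level of the moment map of $A$. It is the preimage of $P\times\{0\}$ under a proper map, so it is compact. Let $a$ be in the relative interior of a face $E$. By (M1), Lemma~\ref{lem:thick} and (S1), the local model of $N_{\Delta,\varepsilon}$ over $(a,0)$ is $N_E$. In particular $A$ acts on $Z$ with finite stabilizers.

By \cite[Theorem 4.4]{LM}, the quotient $[Z/A]$ is a symplectic DM stack with a Hamiltonian action of $K$. Reduction by $A$ does not change the isotropy groups of the quotient stacks or the symplectic slices. So the local model of $[Z/A]$ over $a$ is $[N_E/A_\C]=X_E$. Hence its generic inertia is trivial. Its orbit space is $P$, so it is connected and multiplicity free. By Proposition~\ref{prop:dictionary} its labelled polytope is $\Delta$.

\smallskip
\emph{A torus bundle.} Now let $M$ be any compact multiplicity free orbifold with labelled polytope $\Delta$. By Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:local}, its local model $X_a$ is isomorphic to $X_E$, where $a$ is in the relative interior of $E$. So $X_a$ has a facet frame, which does not depend on the isomorphism. Let $\chi_a$ be its character. We construct an equivariant principal $A$-bundle $Z\to M$ whose character over every $a\in P$ is $\chi_a$.

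Near $\psi^{-1}(a)$ there is a bundle $Z_a$ with character $\chi_a$ over $a$. Facet frames are compatible with localization and with isomorphisms. So by Proposition~\ref{prop:dictionary}(2), the character of $Z_a$ over each nearby point $b$ is $\chi_b$. Thus bundles with the required characters exist locally on $P$, and by \ref{thickening} any two of them are locally isomorphic.

The obstruction to a global bundle therefore lies in $H^2(P,\mathcal A)$, where $\mathcal A(U)$ is the group of $K$-invariant smooth maps $\psi^{-1}(U)\to A$. The fibres of $\psi$ are orbits of a connected group, so there is an exact sequence of sheaves on $P$,
\[
0\to\Z^{\cF}\to\mathcal C\to\mathcal A\to0,
\]
with $\mathcal C$ the sheaf of invariant smooth maps to $\R^{\cF}$. The sheaf $\mathcal C$ is fine and $P$ is contractible. Hence $H^2(P,\mathcal A)=H^3(P,\Z^{\cF})=0$, and $Z$ exists. It is a compact manifold, because each $\chi_a$ is the character of a frame.

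\smallskip
\emph{Uniqueness.} Choose $\varepsilon_0$ so that the thickening of $Z$ is symplectic on a neighborhood of $Z\times\{|t|\le\varepsilon_0\}$. Let $\widetilde\psi$ be its invariant moment map, restricted to this compact set.

For $a$ in the relative interior of $E$, the fibre $\widetilde\psi^{-1}(a,0)$ is one orbit, and the local model there is $N_E$. By compactness, the preimage of a small neighborhood $O$ of $(a,0)$ lies in a neighborhood of this orbit as in (M1). By Lemma~\ref{lem:thick}, for small $O$ the map $\widetilde\psi$ identifies the orbit space of $\widetilde\psi^{-1}(O)$ with $O\cap\widetilde P$.

Finitely many such sets $O$ cover $P\times\{0\}$. For small $\varepsilon$ their union contains both $\widetilde P_\varepsilon$ and the image of $Z\times\{|t|<\varepsilon\}$. So $\widetilde\psi$ maps $Z\times\{|t|<\varepsilon\}$ properly onto $\widetilde P_\varepsilon$, and its fibres are orbits. Thus $Z\times\{|t|<\varepsilon\}$ is a convex multiplicity free manifold with image $\widetilde P_\varepsilon$. Its lattice is $\widetilde\Lambda$ by (M1). By (M2) it is isomorphic to $N_{\Delta,\varepsilon}$.

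Reducing by $A$ at $0$, we get $M\cong N_{\Delta,\varepsilon}/\!\!/_0\,A$ for all sufficiently small $\varepsilon$. The right side does not depend on $\varepsilon$, because by (M2) shrinking $\varepsilon$ replaces $N_{\Delta,\varepsilon}$ by an open neighborhood of its zero level. So $M\cong M_\Delta$.
\end{proof}

\section{Examples and ineffective stacks}\label{sec:examples}

\begin{remark}
By \ref{frames}, the spherical models are exactly the quotients of smooth affine spherical varieties by central tori that act faithfully with finite stabilizers. Knop and Van Steirteghem \cite{KVS} classified these varieties up to coverings, central tori and $\C^\times$-fibrations. So their tables govern admissibility just as they govern the hypothesis of (M2).
\end{remark}

\begin{example}\label{ex:toric}
Let $v$ be a vertex in the open Weyl chamber, so that $G_v$ is a torus. A spherical $G_v$-model has no vertical divisors, and its cone is simplicial by the proof of Lemma~\ref{lem:horizontal}(2).

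Conversely, take a rational simplicial cone with primitive inward normals $u_1,\dots,u_n\in\operatorname{Hom}(\Lambda,\Z)$ and arbitrary labels $m_1,\dots,m_n$. Put
\[
H=\Bigl\{(g,z)\in G_v\times(\C^\times)^n\Bigm|\lambda(g)=\prod_iz_i^{-m_iu_i(\lambda)}\text{ for all }\lambda\in\Lambda\Bigr\},
\]
and let $H$ act on $V=\C^n$ through $z$. This model has the given labelled cone. So for $K=T$ and $\Lambda=\fX$, Theorem~\ref{thm:main} is the theorem of Lerman and Tolman. In that case we may take $\omega_F=0$. Then $N_{\Delta,\varepsilon}$ is an open subset of $T^*T\times\C^{\cF}$, and $M_\Delta$ is the usual symplectic quotient of $\C^{\cF}$.
\end{example}

\begin{example}
Let $K=SU(2)$, and identify $\fX$ with $\Z$ and $\ft^*_+$ with $[0,\infty)$. Take $P=[p,q]$ with $p<q$, take $\Lambda=k\Z$, and let the labels be $m_p$ and $m_q$. By Example~\ref{ex:toric} there is no condition at a positive endpoint.

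At $p=0$ we need a two dimensional spherical model of $SL_2(\C)$. These are
\[
[\C^2/\Z_k],\qquad SL_2(\C)/T_\C,\qquad SL_2(\C)/N(T_\C),
\]
where $T_\C$ is the diagonal torus. They have $(k,m_0)=(k,k)$, $(2,1)$ and $(4,1)$ respectively. So these are the only admissible values. For $k=2$ and $m_q=1$, the label $m_0=1$ gives $\C P^1\times\C P^1$ with factors of equal area, and $m_0=2$ gives $\C P(1,1,2)$. For $k=4$ and $m_q=1$ the two choices give $\C P^2$ and $\C P(1,1,4)$. Thus a label on a facet in a wall is constrained by the lattice, but is not determined by it.
\end{example}

\begin{empt}\textbf{Nontrivial generic inertia.}\quad
Lerman and Malkin allow an arbitrary finite group $\Gamma$ as generic inertia, and obtain toric examples from extensions of a torus by $\Gamma$ \cite[Theorem 5.4]{LM}. Their construction applies to the manifolds $N_{\Delta,\varepsilon}$. Given an extension of $K\times A$ by $\Gamma$, let $\widehat A$ be the preimage of $A$. By \cite[Theorem 4.4]{LM}, the quotient $N_{\Delta,\varepsilon}/\!\!/_0\,\widehat A$ is a Hamiltonian $K$-stack, and it is a gerbe over $M_\Delta$. We do not claim that every multiplicity free DM stack arises in this way. The general statement is the following, in which $K$ is any compact connected Lie group.
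\end{empt}

\begin{corollary}
Let $\Gamma$ be a finite group. Compact multiplicity free Hamiltonian DM stacks with generic inertia group $\Gamma$ are classified by pairs consisting of an admissible labelled polytope $\Delta$ and an orbit of $\operatorname{Aut}(M_\Delta)$ on the isomorphism classes of $\Gamma$-gerbes over $[M_\Delta/K]$. For each $\Delta$ there are finitely many.
\end{corollary}

\begin{proof}
Let $\mathcal X$ be such a stack. Dividing out the inertia that acts trivially on tangent spaces gives an orbifold $M$. The construction is canonical, so the form, the action and the moment map descend to $M$. By Theorem~\ref{thm:main} we have $M\cong M_\Delta$ for a unique $\Delta$, and $[\mathcal X/K]\to[M/K]$ is a $\Gamma$-gerbe.

Conversely, a $\Gamma$-gerbe over $[M_\Delta/K]$ pulls back to a $K$-stack that is \'etale over $M_\Delta$. It inherits the symplectic form and the moment map. An isomorphism between two such stacks covers an automorphism of the Hamiltonian orbifold $M_\Delta$. This gives the classification.

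The band of a gerbe is given by a homomorphism from the fundamental group of $[M_\Delta/K]$ to $\operatorname{Out}(\Gamma)$. The gerbes with a given band, if there are any, form a torsor under the second cohomology group with twisted coefficients in the center of $\Gamma$ \cite[Chapter IV]{Gi}. The classifying space of $[M_\Delta/K]$ has finite type, so both sets are finite.
\end{proof}

\end{document}
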